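# Uniform continuity over quantum groups and semi-regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Runde showed that the space $\mathrm{LUC}(\mathbb G)$ of left uniformly continuous elements of a locally compact quantum group is an operator system, and asked whether it is a C\*-algebra. We show that in general it is not. For co-amenable $\mathbb G$, it is a C\*-algebra if and only if $\mathbb G$ is semi-regular. The same equivalence holds for second countable amenable quantum groups and for bicrossed products of second countable groups.

## 1. Known and new results

Let $\mathbb G$ be a locally compact quantum group [KV] with comultiplication $\Delta$. Writing $[\,\cdot\,]$ for the closed linear span, put
$$\mathrm{LUC}(\mathbb G)=[(\omega\otimes\mathrm{id})\Delta(x): x\in L^\infty(\mathbb G),\ \omega\in L^1(\mathbb G)].$$
Define $\mathrm{RUC}(\mathbb G)$ by slicing the other leg. Runde [R, Theorem 2.3] proved that these are operator systems between $C_0(\mathbb G)$ and $M(C_0(\mathbb G))$, and asked whether they are C\*-algebras.

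The answer is known to be positive in the following cases.

- $\mathbb G$ is co-amenable and $C_0(\mathbb G)$ has a central bounded approximate identity (Runde [R, Theorem 5.3]).
- $\mathbb G$ is semi-regular (Hu, Neufang and Ruan [HNR]). See also Salmi [S] for the regular co-amenable case.
- $\mathbb G$ is co-amenable and its counit is non-zero on the centre of $C_0(\mathbb G)$ (Faal, Khosravi and Ebrahimi Vishki [FKE], November 2026).

Baaj, Skandalis and Vaes [BSV, §5] showed that $\mathbb G$ is semi-regular if and only if the continuous elements of *every* coaction form a C\*-algebra. This does not decide Runde's question, which concerns only the translation action. To my knowledge, neither a counterexample nor a necessary condition was known.

**Theorem A.** *Suppose that $\mathbb G$ satisfies one of the following:*

- (a) *$\mathbb G$ is co-amenable;*
- (b) *$\mathbb G$ is amenable and $L^2(\mathbb G)$ is separable;*
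- (c) *$\mathbb G$ is the bicrossed product of a matched pair of second countable locally compact groups, as in* [BSV, §3].

*Then the following are equivalent:*

1. *$\mathbb G$ is semi-regular;*
2. *$\mathrm{LUC}(\mathbb G)$ is a C\*-algebra;*
3. *$\mathrm{RUC}(\mathbb G)$ is a C\*-algebra;*
4. *$x^2\in\mathrm{LUC}(\mathbb G)$ for every self-adjoint $x\in \mathrm{LUC}(\mathbb G)$.*

The new implication is (4)⇒(1). Case (a) gives a necessary and sufficient condition in the full co-amenable setting of Runde's theorem. In particular, the hypotheses of [R, Theorem 5.3] and of [FKE] force semi-regularity.

**Theorem B.** *The adelic quantum groups of Baaj, Skandalis and Vaes, recalled in Section 7, are co-amenable and satisfy*
$$\sup\{\operatorname{dist}(x^*x,\mathrm{LUC}(\mathbb G)) : x\in\mathrm{LUC}(\mathbb G),\ \|x\|\le1\}=\tfrac12 .$$
*In particular, Runde's question has a negative answer.*

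The value $\frac12$ is the largest possible for any operator system, since $\|x^*x-\frac12\|\le\frac12$.

The main step is Proposition 3. When semi-regularity fails, Voiculescu's theorem lets us recover the infinite matrix amplification of the translation action from the translation action itself. This also gives an exact criterion for all $\mathbb G$ with separable $L^2(\mathbb G)$ (Theorem C).

## 2. Preliminaries

Write $H=L^2(\mathbb G)$, $M=L^\infty(\mathbb G)$, $S=C_0(\mathbb G)$, $\mathcal K=\mathcal K(H)$ and $T=\mathrm{LUC}(\mathbb G)$. We regard vectors as operators $\mathbb C\to H$. Thus $\xi\eta^*$ has rank at most one, $\omega_{\xi,\eta}(x)=\eta^*x\xi$, and $\omega_\xi=\omega_{\xi,\xi}$. Tensor products of C\*-algebras are minimal.

Let $V$ be the right multiplicative unitary. We use the following standard facts [KV; BSV, §2]. The unitary $V$ lies in $B(H)\bar\otimes M$ and in $M(\mathcal K\otimes S)$, and
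$$\Delta(x)=V(x\otimes1)V^*,\qquad (\mathrm{id}\otimes\Delta)(V)=V_{23}V_{12}V_{23}^*=V_{12}V_{13}.$$
If $y\in M$ and $\Delta(y)=1\otimes y$, then $y$ is scalar.

Put
$$c(\eta,\xi)=(\eta^*\otimes1)V(1\otimes\xi)\in B(H),\qquad D=[c(\eta,\xi):\eta,\xi\in H].$$
Then $D$ is a C\*-algebra [BSV, Corollary 2.7]. By definition, $\mathbb G$ is *semi-regular* if $\mathcal K\subset D$.

**Lemma 1.** *If $\mathbb G$ is not semi-regular, then $(D+\mathbb C1)\cap\mathcal K=0$.*

*Proof.* If $y$ commutes with $D$, then $1\otimes y=V(y\otimes1)V^*\in B(H)\bar\otimes M$. Hence $y\in M$ and $\Delta(y)=1\otimes y$, so $y$ is scalar. Thus $D$ is irreducible. As it does not contain $\mathcal K$, we have $D\cap\mathcal K=0$. If $k\in(D+\mathbb C1)\cap\mathcal K$, then $kD\subset D\cap\mathcal K=0$, so $k=0$. ∎

For a Hilbert space $L$ and $\omega\in B(H)_*$, define
$$E^L_\omega(Z)=(\mathrm{id}\otimes\omega\otimes\mathrm{id})(V_{23}Z_{12}V_{23}^*)\qquad(Z\in B(L\otimes H)),$$
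and write $E_\omega=E_\omega^{\mathbb C}$. The map $E^L_\omega$ is normal, has norm at most $\|\omega\|$, and takes values in $B(L)\bar\otimes M$. On that algebra it equals $(\mathrm{id}\otimes\omega\otimes\mathrm{id})(\mathrm{id}\otimes\Delta)$. Set
$$T_L=[E^L_\omega(Z):Z\in B(L)\bar\otimes M,\ \omega\in B(H)_*].$$
Then $T_{\mathbb C}=T$. Each $T_L$ is unital, self-adjoint, and a bimodule over $B(L)\otimes1$.

Finally, for $y\in B(H)$, put
$$\beta(y)=V^*(y\otimes1)V,\qquad B_\omega(y)=(\mathrm{id}\otimes\omega)\beta(y).$$
The computations in the next lemma follow the pattern of [BSV, §5] and [HNR].

**Lemma 2.**

- (i) *$E^L_\omega(Z)\in T_L$ for all $Z\in B(L\otimes H)$.*
- (ii) *$(\mathcal K\otimes1)V\subset T_H$.*
- (iii) *$[B_\omega(k):k\in\mathcal K,\ \omega\in B(H)_*]=D$, and $\beta(D)\subset T_H$.*

*Proof.* (i) Define $(\omega'\star\omega)(z)=(\omega'\otimes\omega)(V(z\otimes1)V^*)$ for $z\in B(H)$. The pentagon equation gives
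$$E^L_\omega E^L_{\omega'}=E^L_{\omega'\star\omega}.\tag{2.1}$$
So (i) holds for the functionals $\omega'\star\omega$. These span a dense subspace of $B(H)_*$, because $z\mapsto V(z\otimes1)V^*$ is injective.

(ii) The pentagon equation gives
$$E^H_\omega((k\otimes1)V)=\big(k\,(\mathrm{id}\otimes\omega)(V)\otimes1\big)V.\tag{2.2}$$
Since $V$ is unitary, the vectors $((\mathrm{id}\otimes\omega)(V))^*\eta$ are total in $H$. Hence the operators $k\,(\mathrm{id}\otimes\omega)(V)$, with $k\in\mathcal K$, are total in $\mathcal K$.

(iii) We have $B_{\omega_{\xi,\xi'}}(\eta'\eta^*)=c(\eta',\xi')^*c(\eta,\xi)$ and $[D^*D]=D$. This proves the first assertion. The second follows from another consequence of the pentagon equation:
$$E^H_\omega(\beta(y))=\beta(B_\omega(y)).\tag{2.3}$$
∎

We need one more identity. For $Z\in B(H)\bar\otimes M$ we have
$$V_{13}(\mathrm{id}\otimes\Delta)(Z)V_{13}^*=V_{12}^*(\mathrm{id}\otimes\Delta)(VZV^*)V_{12}.$$
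Given $\theta,\omega\in B(H)_*$, let $\kappa=(\theta\otimes\omega)(V^*\,\cdot\,V)\in B(H\otimes H)_*$. Slicing the first two legs gives
$$(\theta\otimes\mathrm{id})\big(VE^H_\omega(Z)V^*\big)=(\kappa\otimes\mathrm{id})(\mathrm{id}\otimes\Delta)(VZV^*).\tag{2.4}$$
If $\kappa$ is replaced by a product functional $\theta_1\otimes\theta_2$, the right-hand side becomes
$$E_{\theta_2}\big((\theta_1\otimes\mathrm{id})(VZV^*)\big).\tag{2.5}$$
Product functionals are total in $B(H\otimes H)_*$.

## 3. Amplification

We use Voiculescu's theorem [V; Da, §II.5] in the following form.

> Let $A\subset B(H)$ be a separable C\*-algebra containing $1$, with $H$ separable and $A\cap\mathcal K(H)=0$. For every non-zero separable Hilbert space $N$, there is a unitary $U:N\otimes H\to H$ such that $aU-U(1\otimes a)$ is compact for all $a\in A$.

The formulas defining $c(\eta,\xi)$, $E^L_\omega$, $\beta$ and $B_\omega$ make sense for any unitary on $H\otimes H$. We state the next result in that generality, for use in Section 6.

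**Proposition 3.** *Let $H$ and $L$ be non-zero separable Hilbert spaces, and let $V$ be a unitary on $H\otimes H$. Suppose that the C\*-algebra $A$ generated by $1$ and all $c(\eta,\xi)$ contains no non-zero compact operator. Then there are a unital completely positive map $\Psi:B(H)\to B(L\otimes H)$ and a unital \*-homomorphism $\iota:B(L\otimes H)\to B(H)$ such that, for all $\omega,\omega'\in B(H)_*$:*

- (i) *$\Psi\circ E_\omega=E^L_\omega\circ\Psi$;*
- (ii) *$\Psi\big(E_\omega(\iota(Z))\,E_{\omega'}(\iota(Z'))\big)=E^L_\omega(Z)\,E^L_{\omega'}(Z')$ for all $Z,Z'\in B(L\otimes H)$;*
- (iii) *$\Psi(\mathcal K(H))=0$, and $\Psi(B_\omega(y))=1\otimes B_\omega(y)$ for all $y\in B(H)$.*

*Proof.* Apply Voiculescu's theorem with $N=\ell^2\otimes L$. Let $(\delta_n)$ be the standard basis of $\ell^2$, and define isometries $Y_n:L\otimes H\to H$ by $Y_n\Xi=U(\delta_n\otimes\Xi)$. The restrictions of a compact operator to the subspaces $\delta_n\otimes L\otimes H$ tend to $0$ in norm. Therefore
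$$\|aY_n-Y_n(1\otimes a)\|\to0\quad(a\in A),\qquad\|kY_n\|\to0\quad(k\in\mathcal K(H)).\tag{3.1}$$
Fix a free ultrafilter $\mathcal U$ on $\mathbb N$, and put
$$\Psi(z)=\text{weak}^*\text{-}\lim_{n\to\mathcal U}Y_n^*zY_n,\qquad\iota(Z)=U(1\otimes Z)U^*.$$
Then $\iota(Z)Y_n=Y_nZ$ and $\Psi(\mathcal K(H))=0$.

**Claim.** If $d_j\in A$ and $\sum_jd_j^*d_j=1$ strongly, then for every $\Xi\in L\otimes H$,
$$\sum_j\|d_jY_n\Xi-Y_n(1\otimes d_j)\Xi\|^2\to0.\tag{3.2}$$

Fix $J$ and let $t_J=\sum_{j>J}\|(1\otimes d_j)\Xi\|^2$. By (3.1), the first $J$ terms of (3.2) tend to $0$, and
$$\sum_{j>J}\|d_jY_n\Xi\|^2=\|\Xi\|^2-\sum_{j\le J}\|d_jY_n\Xi\|^2\to t_J.$$
So the upper limit in (3.2) is at most $4t_J$. Letting $J\to\infty$ proves the claim.

By linearity and continuity, it suffices to prove (i)–(iii) for vector states. Fix an orthonormal basis $(e_j)$ of $H$ and a unit vector $\eta$, and let $\omega=\omega_\eta$.

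Put $R=(\eta^*\otimes1)V:H\otimes H\to H$ and $c_j=c(\eta,e_j)$. Then
$$R(\zeta\otimes e_j)=c_j\zeta,\qquad R^*\zeta=\sum_jc_j^*\zeta\otimes e_j,\qquad\sum_jc_jc_j^*=RR^*=1,$$
and
$$E_\omega(z)=R(z\otimes1)R^*,\qquad E^L_\omega(Z)=(1\otimes R)(Z\otimes1)(1\otimes R^*).$$
In the strong operator topology,
$$R^*Y_n-(Y_n\otimes1)(1\otimes R^*)\to0,\qquad R(Y_n\otimes1)-Y_n(1\otimes R)\to0.\tag{3.3}$$
The first limit is (3.2) with $d_j=c_j^*$. The second holds on the vectors $\Xi\otimes e_j$ by (3.1), and hence everywhere by boundedness.

(i) The first limit in (3.3) gives $Y_n^*E_\omega(z)Y_n-E^L_\omega(Y_n^*zY_n)\to0$ weakly. Now use the normality of $E^L_\omega$.

(ii) Write $\approx$ when the difference tends to $0$ in norm. By (3.3), for each fixed $\Xi$,
$$\begin{aligned}
E_\omega(\iota(Z))Y_n\Xi&\approx R(\iota(Z)Y_n\otimes1)(1\otimes R^*)\Xi\\
&=R(Y_n\otimes1)(Z\otimes1)(1\otimes R^*)\Xi\\
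&\approx Y_nE^L_\omega(Z)\Xi.
\end{aligned}$$
Apply this first to $(\omega',Z')$ and then to $(\omega,Z)$, and multiply by $Y_n^*$.

(iii) Put $d_j=c(e_j,\eta)$. Then $V(\zeta\otimes\eta)=\sum_je_j\otimes d_j\zeta$ and $\sum_jd_j^*d_j=1$. Hence
$$\langle B_\omega(y)Y_n\Xi,Y_n\Xi\rangle=\Big\langle(y\otimes1)\sum_je_j\otimes d_jY_n\Xi,\ \sum_je_j\otimes d_jY_n\Xi\Big\rangle.$$
By (3.2), replacing $d_jY_n\Xi$ with $Y_n(1\otimes d_j)\Xi$ changes this by $o(1)$. Since $Y_n$ is an isometry, the resulting expression equals $\langle(1\otimes B_\omega(y))\Xi,\Xi\rangle$. ∎

By Lemma 1, Proposition 3 applies to every non-semi-regular $\mathbb G$ with $H$ separable. In that case, part (i) and Lemma 2(i) give $\Psi(T)\subset T_L$.

## 4. A criterion without amenability assumptions

**Theorem C.** *If $L^2(\mathbb G)$ is separable, then each of the conditions* (2), (3), (4) *of Theorem A is equivalent to*
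$$V^*(\mathcal K\otimes1)V\subset T_H.\tag{$*$}$$
*The implications* (1)⇒$(*)$⇒(2)⇔(3) *and* (2)⇒(4) *hold for every $\mathbb G$.*

*Proof.* Lemma 2(iii) gives (1)⇒$(*)$, and (2)⇒(4) is trivial. The unitary antipode is an anti-automorphism exchanging $\mathrm{LUC}(\mathbb G)$ and $\mathrm{RUC}(\mathbb G)$ [R, §2], so (2)⇔(3).

$(*)$⇒(2). By (2.4) and (2.5), $(\theta\otimes\mathrm{id})(VXV^*)\in T$ for all $X\in T_H$ and $\theta\in B(H)_*$. For $x,y\in M$,
$$E_{\omega_{\eta_2,\eta_1}}(x)\,E_{\omega_{\eta_4,\eta_3}}(y)=(\omega_{\eta_4,\eta_1}\otimes\mathrm{id})(VXV^*),$$
where $X=(x\otimes1)\beta(\eta_2\eta_3^*)(y\otimes1)$. By $(*)$ and the bimodule property, $X\in T_H$. Thus $T$ is closed under products.

(4)⇒$(*)$. We may assume that $\mathbb G$ is not semi-regular. By polarization, $xx'+x'x\in T$ for all $x,x'\in T$.

Apply Proposition 3 with $L=H$. Given $X=E^H_\omega(Z)$ and $X'=E^H_{\omega'}(Z')$, the elements $x=E_\omega(\iota(Z))$ and $x'=E_{\omega'}(\iota(Z'))$ lie in $T$ by Lemma 2(i). Hence
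$$XX'+X'X=\Psi(xx'+x'x)\in T_H.$$
By linearity and continuity, $XX'+X'X\in T_H$ for all $X,X'\in T_H$.

For $k\in\mathcal K$, Lemma 2(ii) lets us take $X=(k\otimes1)V$ and $X'=X^*$. This gives $kk^*\otimes1+\beta(k^*k)\in T_H$, so $\beta(k^*k)\in T_H$. The elements $k^*k$ span $\mathcal K$. ∎

## 5. Proof of Theorem A for separable $H$

By Theorem C, it remains to deduce semi-regularity from $(*)$.

### The amenable case

Let $m$ be a left invariant mean, that is, a state on $M$ with $m(E_\omega(x))=\omega(1)m(x)$ for all $x\in M$ and $\omega\in B(H)_*$. Define a contraction $\tilde m:B(H)\bar\otimes M\to B(H)$ by
$$\theta(\tilde m(Y))=m((\theta\otimes\mathrm{id})(Y))\qquad(\theta\in B(H)_*).$$
Let $Z\in B(H)\bar\otimes M$ and $y=\tilde m(VZV^*)$. For every $\kappa\in B(H\otimes H)_*$,
$$m\big((\kappa\otimes\mathrm{id})(\mathrm{id}\otimes\Delta)(VZV^*)\big)=\kappa(y\otimes1).$$
Indeed, this holds for product functionals by (2.5) and invariance, and both sides are norm continuous in $\kappa$. Now (2.4) yields
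$$\tilde m\big(VE^H_\omega(Z)V^*\big)=B_\omega(y).$$

So $X\mapsto\tilde m(VXV^*)$ maps $T_H$ into
$$F=[B_\omega(y):y\in B(H),\ \omega\in B(H)_*].$$
It sends $\beta(k)$ to $k$, so $(*)$ implies $\mathcal K\subset F$. If $\mathbb G$ were not semi-regular, Proposition 3(iii) with $L=\mathbb C$ would give a map that fixes $F$ pointwise and annihilates $\mathcal K$. This contradiction proves case (b).

### A lemma for the other two cases

**Lemma 4.** *Let $\pi$ be a non-degenerate representation of $S$ on $H_\pi\ne0$. Suppose that $V_\pi=(\mathrm{id}\otimes\pi)(V)$ lies in $N\bar\otimes B(H_\pi)$ for some abelian von Neumann algebra $N\subset B(H)$. Then $(*)$ implies that $\mathbb G$ is semi-regular.*

*Proof.* We first show that
$$(1\otimes b^*)T_H(1\otimes b)\subset B(H)\otimes S\qquad(b\in S).$$
Let $\omega=\omega_{\eta,\eta'}$, and let $p$ be a finite-rank projection fixing $\eta$ and $\eta'$. Then $C=V^*(p\otimes b)\in\mathcal K\otimes S$, and
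$$(1\otimes b^*)E^H_\omega(Z)(1\otimes b)=(\mathrm{id}\otimes\omega\otimes\mathrm{id})(C_{23}^*Z_{12}C_{23}).$$
Approximating $C$ by sums of elementary tensors proves the inclusion.

Let $k$ be a rank-one projection. By $(*)$,
$$Y=(1\otimes b^*)\beta(k)(1\otimes b)\in B(H)\otimes S.$$
By Lemma 2(iii), $(\mathrm{id}\otimes\omega)(Y)\in D$ for every $\omega\in B(H)_*$. If $\varphi\in B(H)^*$ vanishes on $D$, then $(\varphi\otimes\mathrm{id})(Y)\in S$ is annihilated by every normal functional, so it is zero. By Hahn–Banach, $(\mathrm{id}\otimes\mu)(Y)\in D$ for every $\mu\in S^*$.

Take $\mu=\omega_\xi\circ\pi$ with $\xi\in H_\pi$ a unit vector, and let $b$ run through an approximate identity of $S$. We obtain
$$d=(\mathrm{id}\otimes\omega_\xi)(V_\pi^*(k\otimes1)V_\pi)\in D.$$
For an orthonormal basis $(f_j)$ of $H_\pi$, put $u_j=(\mathrm{id}\otimes\omega_{\xi,f_j})(V_\pi)\in N$. Then $d=\sum_ju_j^*ku_j$. As $N$ is abelian, $\sum_ju_ju_j^*=\sum_ju_j^*u_j=1$, so $\operatorname{Tr}(d)=\operatorname{Tr}(k)=1$. Thus $d$ is a non-zero compact operator in $D$, and Lemma 1 finishes the proof. ∎

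### The co-amenable case

By [BT, Theorem 3.1], $\mathbb G$ is co-amenable if and only if $S$ has a character $\varepsilon$ with $(\mathrm{id}\otimes\varepsilon)\Delta=\mathrm{id}$. This identity is equivalent to $(\mathrm{id}\otimes\varepsilon)(V)=1$. So Lemma 4 applies with $\pi=\varepsilon$.

### Bicrossed products

A matched pair consists of closed subgroups $G_1,G_2$ of a second countable locally compact group $G$ such that $G_1\cap G_2=\{e\}$ and $G_1G_2$ is conull. The map $g\mapsto gG_2$ is a continuous injection $G_1\to G/G_2$, through which we regard $C_0(G/G_2)$ as a subalgebra of $C_b(G_1)$.

We use the following description from [BSV, Definition 3.3 and Proposition 3.6]. The Hilbert space is $H=L^2(G_2)\otimes L^2(G_1)$. There are normal unital \*-homomorphisms $j_i:L^\infty(G_i)\to B(H)$ such that
$$V=(j_2\otimes\ell)(\hat Y)\cdot(\mathrm{id}\otimes j_1)(X).$$
Here:

- $\ell(a)=a\otimes1$ for $a\in C_r^*(G_2)$;
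- $\hat Y\in M(C_0(G_2)\otimes C^*_r(G_2))$ is the left regular representation $s\mapsto\lambda_s$;
- $X\in M(\mathcal K\otimes C_0(G_1))$ is $g\mapsto1\otimes\rho_g$, with $\rho$ the right regular representation.

Moreover, $S=[\ell(C_r^*(G_2))\,j_1(C_0(G/G_2))]$ is the reduced crossed product $G_2\ltimes_rC_0(G/G_2)$, and $j_1:C_0(G_1)\to M(S)$ is non-degenerate.

Evaluation at the fixed point $eG_2$ gives a surjection
$$\pi:S\to C_r^*(G_2),\qquad \pi(\ell(a)j_1(f))=f(eG_2)a.$$
Its extension to multipliers satisfies $\pi\ell=\mathrm{id}$.

The non-degenerate representation $\pi j_1$ of $C_0(G_1)$ annihilates all functions $(f-f(eG_2))h$ with $f\in C_0(G/G_2)$ and $h\in C_0(G_1)$. Their only common zero is $e$, so $\pi j_1(h)=h(e)1$. Consequently
$$(\mathrm{id}\otimes\pi)(V)=(j_2\otimes\mathrm{id})(\hat Y)\in j_2(L^\infty(G_2))\bar\otimes B(L^2(G_2)).$$
Lemma 4 now proves case (c).

## 6. Co-amenable quantum groups without separability

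Let $\mathbb G$ be co-amenable. Normal states of $M$ are vector states, and their restrictions are weak\* dense in the state space of $S$. So there is a net of unit vectors $\xi_\alpha$ with $\omega_{\xi_\alpha}\to\varepsilon$ on $S$. Fix $a\in S$ with $0\le a\le1$ and $\varepsilon(a)=1$. Since $(\mathrm{id}\otimes\varepsilon)(V)=1$, we have
$$\|V(\eta\otimes\xi_\alpha)-\eta\otimes\xi_\alpha\|\to0\quad(\eta\in H),\qquad\|a\xi_\alpha-\xi_\alpha\|\to0.\tag{6.1}$$

Suppose that (4) holds and $\mathbb G$ is not semi-regular. There is a non-zero separable closed subspace $H_0\subset H$ with the following properties.

- $V(H_0\otimes H_0)=H_0\otimes H_0$. Call the restriction $V_0$. It satisfies the pentagon equation.
- $V_0$ satisfies the hypothesis of Proposition 3. Call the corresponding C\*-algebra $A_0\subset B(H_0)$.
- $H_0$ contains a sequence of unit vectors $\xi_i$ satisfying (6.1) for all $\eta\in H_0$.

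To construct it, take the closure of an increasing union of separable subspaces $H_1\subset H_2\subset\cdots$. At stage $n$, adjoin countably many vectors of three kinds.

First, adjoin vectors ensuring $V^{\pm1}(H_n\otimes H_n)\subset H_{n+1}\otimes H_{n+1}$.

Second, take a countable dense subset of the C\*-algebra generated by $1$ and the $c(\eta,\xi)$ with $\eta,\xi\in H_n$. For each $d$ in this subset, adjoin an orthonormal sequence $(\zeta_r)$ with $\|d\zeta_r\|\to\|d\|$. Such a sequence exists because, by Lemma 1, the norm and essential norm of $d$ agree.

Third, adjoin enough of the $\xi_\alpha$ to satisfy (6.1), to any accuracy, on each finite subset of $H_n$.

The first step makes $H_0$ reduce every $c(\eta,\xi)$ with $\eta,\xi\in H_0$. The second then makes the norm and the essential norm agree on $A_0$. The third supplies the sequence $(\xi_i)$.

Apply Proposition 3 to $V_0$ with $L=H_0$. Let $\Psi_0$ be compression to $H_0$ followed by $\Psi$. Write $\beta^0$ and $B^0_\omega$ for the maps associated with $V_0$. For a unit vector $\eta\in H_0$, the formula $E_{\omega_\eta}(z)=R(z\otimes1)R^*$ shows two things: compression intertwines $E_{\omega_\eta}$ with its analogue for $V_0$, and if $H_0$ reduces $z$, then it reduces $E_{\omega_\eta}(z)$.

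Choose $k_0\in\mathcal K(H_0)$ and a unit vector $\eta\in H_0$ with $k=k_0(\mathrm{id}\otimes\omega_\eta)(V_0)\ne0$. Put
$$x=E_{\omega_\eta}\big(\iota((k_0\otimes1)V_0)\oplus0\big),\qquad y=x^*x+xx^*.$$
Then $x\in T$ by Lemma 2(i), and $y\in T$ by (4). Write $\omega_i=\omega_{\xi_i}$. Proposition 3, together with (2.2) and (2.3) for $V_0$, gives
$$\Psi_0(E_{\omega_i}(y))=\beta^0\big(B^0_{\omega_i}(k^*k)\big)+kk^*\otimes1.\tag{6.2}$$

By [R, Proposition 5.2], $y\in T$ implies $(a\otimes1)\Delta(y)(a\otimes1)\in S\otimes B(H)$. The slices of this element by states on the first leg therefore form a relatively norm compact set. Since $\|a\xi_i-\xi_i\|\to0$, the sequence $E_{\omega_i}(y)$ has a norm convergent subsequence.

By (6.2), so does the sequence $B^0_{\omega_i}(k^*k)\in A_0$. By (6.1), this sequence converges weakly to $k^*k$. Thus $A_0$ contains a non-zero compact operator, a contradiction. This completes the proof of Theorem A. ∎

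## 7. Proof of Theorem B

We recall the example from [BSV, §4]. Let $\mathcal P$ be an infinite set of primes with $\sum_{p\in\mathcal P}1/p<\infty$. Let $\mathcal A$ be the restricted product of the fields $\mathbb Q_p$, $p\in\mathcal P$, with respect to the rings $\mathbb Z_p$. Give $\mathcal A^\times$ the idele topology, and put
$$G=\mathcal A^\times\times\mathcal A,\qquad(a,x)(b,y)=(ab,x+ay),$$
$$G_1=\{(a,a-1):a\in\mathcal A^\times\},\qquad G_2=\{(b,0):b\in\mathcal A^\times\}.$$

Then $G_1G_2=\mathcal A^\times\times(\mathcal A^\times-1)$. This set is conull by the Borel–Cantelli lemma. It is not open, since every neighbourhood of $1$ in $\mathcal A$ contains an element with a zero coordinate.

By [BSV], a bicrossed product is semi-regular if and only if multiplication is a homeomorphism of $G_1\times G_2$ onto an open subset of $G$. So the bicrossed product $\mathbb G$ of this pair is not semi-regular.

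Since $G_2$ is abelian, we can compose the map $\pi$ of Section 5 with the trivial character of $C_r^*(G_2)$. The resulting character $\varepsilon$ satisfies $(\mathrm{id}\otimes\varepsilon)(V)=1$, so $\mathbb G$ is co-amenable. By Theorem A, $T$ is not an algebra.

It remains to compute the supremum. The following argument works for every co-amenable, non-semi-regular $\mathbb G$ with $H$ separable.

Put $\omega_\alpha=\omega_{\xi_\alpha}$, with $\xi_\alpha$ as in (6.1). Then $\|\omega\star\omega_\alpha-\omega\|\to0$ for all $\omega\in B(H)_*$. By (2.1),
$$\|E^H_{\omega_\alpha}(Y)-Y\|\to0\qquad(Y\in T_H).\tag{7.1}$$
Take $\Psi$ and $\iota$ from Proposition 3 with $L=H$. Let $k=\eta\eta^*$ be a rank-one projection, and put
$$\delta=\operatorname{dist}(\beta(k),T_H),\qquad d_\alpha=B_{\omega_\alpha}(k).$$
By (2.3) and (7.1), $\limsup_\alpha\|k-d_\alpha\|\le2\delta$. On the other hand, Proposition 3(iii) and (6.1) give
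$$\|k-d_\alpha\|\ge\|\Psi(k-d_\alpha)\|=\|d_\alpha\|\ge\langle d_\alpha\eta,\eta\rangle\to1.$$
Hence $\delta\ge\frac12$.

Finally, let $X=(k\otimes1)V\in T_H$ and $x_\alpha=E_{\omega_\alpha}(\iota(X))$. The $x_\alpha$ are contractions in $T$. By Proposition 3(ii) and (7.1),
$$\Psi(x_\alpha^*x_\alpha)=E^H_{\omega_\alpha}(X)^*E^H_{\omega_\alpha}(X)\longrightarrow X^*X=\beta(k)$$
in norm. Since $\Psi$ is a contraction with $\Psi(T)\subset T_H$, we conclude that
$$\liminf_\alpha\operatorname{dist}(x_\alpha^*x_\alpha,T)\ge\delta\ge\tfrac12 .$$
This proves Theorem B. ∎

## 8. Consequences and limits

In the remarks after [R, Theorem 5.3], Runde notes that his proof only needs a bounded approximate identity $(e_\alpha)$ of $C_0(\mathbb G)$ with $\|[e_\alpha\otimes1,W]\|\to0$, where $W$ is the left multiplicative unitary. He suggests that every co-amenable quantum group may have one. Theorem B shows that this is false.

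Theorem B also shows that Salmi's C\*-algebra of left uniformly continuous elements [S] can differ from $\mathrm{LUC}(\mathbb G)$, even for co-amenable $\mathbb G$.

I have not proved Theorem A for all quantum groups. For separable $L^2(\mathbb G)$, Theorem C reduces the remaining cases to the question of whether $(*)$ always implies semi-regularity.
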